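\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Ball growth and an exact reduction principle]{Ball growth and an exact reduction principle for Haj\l asz--Sobolev embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the embeddings $\dot M^{\phi,X}\hookrightarrow Y$ of Haj\l asz--Sobolev spaces on an arbitrary metric measure space of infinite measure, for all quasi-Banach rearrangement-invariant spaces $X$ and $Y$. Each embedding is equivalent to a one-dimensional inequality, and no doubling or growth condition is assumed. If the upper Boyd index of $Y$ is smaller than the lower Boyd index of $X$, this is a Hardy inequality built from the measures of balls. If the lower Boyd index of $Y$ is positive, it is a multiplier inequality. The proof rests on a symmetrization inequality which a single function attains, up to absolute constants, at all scales simultaneously.

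As an application, we find necessary and sufficient conditions for the embeddings of $M^{\alpha,p}$ into $L^\infty$ and into the Trudinger and Hansson--Brezis--Wainger spaces. The last two are equivalent. They force $\mu(B(x,r))\ge cr^{\alpha p}\log(e/r)^{1-p}$ for $r\le1$, and for $\alpha p>1$ the logarithm cannot be improved.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\Omega,d,\mu)$ be a metric measure space of infinite measure, and let $\phi$ be a modulus, for instance $\phi(r)=r^\alpha$ with $0<\alpha\le1$. We write $g\in D^\phi(f)$ if $g\geq 0$ and, outside a null set,
\[
|f(x)-f(y)|\le\phi(d(x,y))\,(g(x)+g(y)).
\]
Precise conventions are given in Section~\ref{sec:prelim}.

Haj\l asz \cite{Ha} showed that the bound $\mu(B(x,r))\ge cr^Q$ is enough for the Sobolev embedding of $M^{1,p}$. The subcritical embedding implies this bound in turn, as was proved by G\'orka \cite{Go} for doubling measures and by Alvarado, G\'orka and Haj\l asz \cite{AGH} in general. At the critical exponent, Alvarado, Dughayshim and Haj\l asz \cite{ADH} recently derived Trudinger's inequality from the same bound. Rearrangement-invariant (r.i.) spaces were treated by Mart\'{\i}n and Ortiz \cite{MO} and by Mart\'{\i}n \cite{M1,M2}.

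Our starting point is the main result of \cite{M1}. Put $h_\mu(r)=\inf_x\mu(B(x,r))$ and $O(f,t)=f^{**}(t)-f^*(t)$. Suppose that $v$ and $\phi$ are increasing with positive and finite indices, and that $\phi$ is concave. Then\footnote{We write $A\preceq B$, or $B\succeq A$, if $A\le CB$ with $C$ independent of the functions and variables involved. If both inequalities hold we write $A\simeq B$.} $h_\mu\succeq v$ if and only if
\begin{equation}\label{eq:martin}
O(|f|^{p_0},t)^{1/p_0}\preceq\phi(v^{-1}(t))\,(g^p)^{**}(t)^{1/p},\qquad g\in D^\phi(f),
\end{equation}
where $0<p<\infty$ is fixed and $p_0=\min\{1,p\}$.

These results start from a prescribed lower bound and match it with particular inequalities. They do not decide whether a given space supports the embedding $\dot M^{\phi,X}\hookrightarrow Y$, that is,
\begin{equation}\label{eq:E}
\|f\|_Y\le C\|g\|_X\qquad\text{whenever } f^*(\infty)=0\text{ and } g\in D^\phi(f),
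\end{equation}
for a given pair of r.i. spaces. Already for the global Trudinger inequality, the converse argument of \cite[Section~5.1]{M1} does not reach the exponent $Q$.

In this paper we give necessary and sufficient conditions for \eqref{eq:E}. Set
\begin{equation}\label{eq:omega}
\omega_x(t):=\sup\{\phi(r):\mu(B(x,r))\le t\},\qquad \omega_\mu(t):=\sup_{x\in\Omega}\omega_x(t).
\end{equation}
Thus $\omega_\mu$ is a generalized version of $\phi\circ h_\mu^{-1}$. Our main result is Theorem~\ref{thm:main}. It states that, for every $\Omega$, $X$ and $Y$, the embedding \eqref{eq:E} is equivalent to the boundedness of one operator $T$ on nonincreasing functions $G$ on $(0,\infty)$. The operator depends only on $(\Omega,d,\mu)$ and $\phi$. The theorem also makes the condition explicit in two ranges of the Boyd indices.

First, if $\overline\alpha_Y<\underline\alpha_X$, then \eqref{eq:E} holds if and only if
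\begin{equation}\label{eq:introH}
\Big\|\sup_{x\in\Omega}\int_t^\infty G(s)\,\omega_x(s)\,\frac{ds}{s}\Big\|_Y\preceq\|G\|_X.
\end{equation}
This range includes the usual subcritical, critical and supercritical targets. Second, if $\underline\alpha_Y>0$, then \eqref{eq:E} holds if and only if
\[
\|\Lambda G\|_Y\preceq\|G\|_X.
\]
Here $\Lambda$ measures how far a fixed portion of a set can lie from the complement of the set. It is also the best weight in \eqref{eq:martin}, up to constants and dilations. In the intersection of the two ranges $\Lambda$ may be replaced by $\omega_\mu$, so that $h_\mu$ alone decides the embedding.

The supremum in \eqref{eq:introH} is taken outside the integral, and this matters at the endpoints. Let $1<p<\infty$, $Q=\alpha p$, and
\begin{equation}\label{eq:K}
K(t):=\sup_{x\in\Omega}\int_0^1\Big(\frac{r^{Q}}{\max\{t,\mu(B(x,r))\}}\Big)^{1/(p-1)}\frac{dr}{r},\qquad t\ge0 .
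\end{equation}
We show that $M^{\alpha,p}\hookrightarrow L^\infty$ exactly when $K(0)<\infty$, and that Trudinger's inequality holds exactly when $K(t)\preceq\log(e/t)$ for $0<t<1$. The latter condition implies
\[
h_\mu(r)\succeq r^Q\log(e/r)^{1-p},\qquad 0<r\le1,
\]
and for $Q>1$ this bound is attained by a closed subset of the line. Hence the hypothesis $h_\mu(r)\succeq r^Q$ is not necessary for the global Trudinger inequality. By contrast, it is necessary on uniformly perfect spaces for the inequality required uniformly on all balls \cite[Theorem~1]{AGH}.

In $\mathbb R^n$, inequality \eqref{eq:introH} has the form of the reduction theorem of Edmunds, Kerman and Pick \cite{EKP}. Cianchi, Pick and Slav\'{\i}kov\'a \cite{CPS} developed such reductions for local gradients in terms of the isoperimetric function. In that theory necessity requires additional information on the space; see also \cite{MM}. Here it holds on each individual space. The reason is that every function with Haj\l asz gradient $g$ is controlled by potentials of the form
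\[
Wg(x)=\int_0^\infty\phi\big(\dist(x,\{g\le\lambda\})\big)\,d\lambda ,
\]
and that these potentials, unlike general Haj\l asz functions, can be truncated without keeping the gradient on the discarded set. Extremal functions for different scales can then be combined into one. The upper estimate uses the chaining through sublevel sets of $g$ introduced in \cite{Ha} and refined in \cite{ADH}. The use of truncations follows Maz'ya \cite{Maz}.

We do not treat embeddings of the averaged Besov spaces of \cite{M1}, nor the inequalities on balls of \cite{AGH,ADH}. When both index conditions fail, our criterion is expressed only through $T$.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:osc} finds the best weight in the oscillation inequality, and Section~\ref{sec:pot} proves the optimal symmetrization inequality. The reduction principle is established in Section~\ref{sec:red}. Section~\ref{sec:end} contains the endpoint embeddings and the examples.

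\section{Preliminaries and background}\label{sec:prelim}

Throughout, $(\Omega,d)$ is a separable metric space and $\mu$ is a Borel measure with $\mu(\Omega)=\infty$ which is positive and finite on open balls. Atoms are allowed. We use the convention $0\cdot\infty=0$.

\subsection{Moduli and balls}

A \emph{modulus} is a continuous, nondecreasing, subadditive function $\phi:[0,\infty)\to[0,\infty)$ which vanishes only at $0$. Every concave $\phi$ considered in \cite{M1} is a modulus, and so are $\log(1+r)$ and $\min\{r,1\}$. The function $\rho(x,y):=\phi(d(x,y))$ is a metric. We write $B_\rho(x,u)=\{y:\rho(x,y)<u\}$.

For $t\ge0$, the radii $r\geq0$ with $\mu(B(x,r))\le t$ form a compact interval $[0,R]$, and $\omega_x(t)=\phi(R)$. If $u\le\phi(R)$, then $B_\rho(x,u)\subset B(x,R)$. If $u>\phi(R)$, then $B_\rho(x,u)\supset B(x,R')$ for some $R'>R$. Hence
\begin{equation}\label{eq:galois}
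\mu(B_\rho(x,u))\le t\quad\Longleftrightarrow\quad u\le\omega_x(t).
\end{equation}
The function $\omega_x$ is finite and nondecreasing, and $\omega_x(0+)=0$. For $v,\phi$ as in \eqref{eq:martin}, the condition $h_\mu\succeq v$ is the same as $\omega_\mu\preceq\phi\circ v^{-1}$.

For a set $U$ of finite measure put
\[
\delta_U(x):=\inf_{y\notin U}\rho(x,y).
\]
This function is $1$-Lipschitz for $\rho$ and vanishes outside $U$, so $\chi_U\in D^\phi(\delta_U)$. Since $B_\rho(x,\delta_U(x))\subset U$, we have
\begin{equation}\label{eq:depth}
\delta_U(x)\le\omega_x(\mu(U)).
\end{equation}

\subsection{Rearrangements and rearrangement-invariant spaces}

The decreasing rearrangement $f^*$ is determined by
\[
f^*(t)\le\lambda\quad\Longleftrightarrow\quad\mu\{|f|>\lambda\}\le t,
\]
and $f^{**}(t)=\frac1t\int_0^tf^*$. Let $\mathcal D$ be the class of nonincreasing right-continuous functions $G:(0,\infty)\to[0,\infty)$, and put $m_G(\lambda)=|\{G>\lambda\}|$. Then $G(t)>\lambda$ if and only if $t<m_G(\lambda)$. Also, $g^*\le G$ if and only if $\mu\{|g|>\lambda\}\le m_G(\lambda)$ for all $\lambda \geq 0$.

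An \emph{r.i. space} $X$ is given by a functional $\|F\|_X\in[0,\infty]$ on nonnegative measurable functions on $(0,\infty)$. We assume that it depends only on $F^*$, is monotone and positively homogeneous, and satisfies a quasi-triangle inequality. We also assume the Fatou property and that $0<\|\chi_{(0,t)}\|_X<\infty$ for $t>0$. For $f$ on $\Omega$ we set $\|f\|_X=\|f^*\|_X$. If this is finite, then $f^*\in\mathcal D$.

The dilations $E_sF(t)=F(t/s)$ are bounded on $X$; let $h_X(s)$ be their norms. The Boyd indices $\underline\alpha_X$ and $\overline\alpha_X$ are the limits of $\log h_X(s)/\log s$ as $s\to0$ and as $s\to\infty$, respectively (see \cite{BS}). They satisfy $0\le\underline\alpha_X\le\overline\alpha_X<\infty$. By the Aoki--Rolewicz theorem \cite{KPR} and the Fatou property, there is $\kappa=\kappa(X)\in(0,1]$ such that
\begin{equation}\label{eq:AR}
\Big\|\sum_jF_j\Big\|_X^\kappa\preceq\sum_j\|F_j\|_X^\kappa .
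\end{equation}

\section{The best weight in the oscillation inequality}\label{sec:osc}

We define
\[
\Lambda(t):=\sup\{\delta_U^*(t):\mu(U)<5t\},\qquad t>0.
\]
This is a variant of Gromov's separation distance \cite{Gr}. It is lower semicontinuous, because the conditions $\mu(U)<5t$ and $\mu\{\delta_U>c\}>t$ are open in $t$.

\begin{theorem}\label{thm:osc}
The following statements hold.
\begin{enumerate}
\item[(i)] If $g\in D^\phi(f)$ and $f^*,g^*\in\mathcal D$, then
\begin{equation}\label{eq:osc}
f^*(2t)-f^*(3t)\le2\Lambda(t)\,g^*(t),\qquad t>0.
\end{equation}
\item[(ii)] If \eqref{eq:osc} holds for all such pairs with a nondecreasing function $w$ in place of $2\Lambda$, then $\Lambda(t)\le4w(2t)$.
\item[(iii)] For all $t>0$,
\[
\Lambda(t)\le\omega_\mu(5t),\qquad\omega_\mu(t)\le\sum_{j\ge1}\Lambda(4^{-j}t).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Proof of (i).} Let $Z$ be the union of $\{g>g^*(t)\}$ and the exceptional null set, and let $U=Z\cup\{|f|>f^*(3t)\}$. Then $\mu(Z)\le t$ and $\mu(U)\le4t$. Comparing a point $x\notin Z$ with all $y\notin U$ gives
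\[
|f(x)|\le f^*(3t)+2g^*(t)\,\delta_U(x).
\]
Since $Z\cup\{\delta_U>\delta_U^*(t)\}$ has measure at most $2t$, \eqref{eq:osc} follows.

\medskip\noindent\textit{Proof of (ii).} Let $\mu(U)<5t$. Apply the hypothesis to $f=\delta_U$ and $g=\chi_U$ at the points $t_j=(3/2)^jt/2$, $0\le j\le3$, and add. We have $2t_0=t$, $3t_j=2t_{j+1}$, $3t_3>5t$ and $t_3<2t$. Therefore $\delta_U^*(t)\le4w(2t)$.

\medskip\noindent\textit{Proof of (iii).} The first inequality follows from \eqref{eq:depth}. For the second, take $U=B_\rho(x,\omega_x(4t))$, so that $\mu(U)\le4t$. If $u>\omega_x(t)$, then $\delta_U\ge\omega_x(4t)-u$ on $B_\rho(x,u)$, and this ball has measure greater than $t$. Hence
\[
\omega_x(4t)-\omega_x(t)\le\delta_U^*(t)\le\Lambda(t).
\]
Now sum over the points $4^{-j}t$, $j\geq1$, and use $\omega_x(0+)=0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:osc} contains the equivalence between $h_\mu\succeq v$ and \eqref{eq:martin}. Let $0<p\le1$ and $F=\min\{((f^*)^p-f^*(t)^p)_+,n\}$. By \eqref{eq:osc}, $F(2s)-F(3s)\le(2\Lambda(s)g^*(s))^p$. Integrating over $(0,t/2)$ and letting $n\to\infty$, we get
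\[
O(|f|^p,t)\le\frac{12}{t}\int_0^t\big(\Lambda(s)g^*(s)\big)^p\,ds .
\]
If $h_\mu\succeq v$, then $\Lambda\preceq\phi\circ v^{-1}$ and \eqref{eq:martin} follows, by H\"older's inequality in the case $p>1$. This direction does not use the subadditivity of $\phi$.

Conversely, $O(\delta_U^{p_0},5t)\ge\frac15\delta_U^*(t)^{p_0}$ when $\mu(U)<5t$. So \eqref{eq:martin} with any weight $w$ implies $\Lambda(t)\preceq w(5t)$. For $w=\phi\circ v^{-1}$, part (iii) then gives $\omega_\mu\preceq w$.
\end{remark}

\begin{remark}
The maximal function can also be removed from the estimate of \cite{M1} for averaged differences. Let $\nabla_r^pf(x)^p$ be the mean of $|f(x)-f(\cdot)|^p$ over $B(x,r)$. If $h_\mu(r)\ge2t$, then $|f|\le f^*(t)$ on at least half of each ball $B(x,r)$. Hence $|f|\le f^*(t)+2^{1/p}\nabla_r^pf$, and
\[
f^*(s)-f^*(t)\le2^{1/p}(\nabla_r^pf)^*(s),\qquad 0<s<t.
\]
\end{remark}

\section{An optimal symmetrization inequality}\label{sec:pot}

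Summing \eqref{eq:osc} over scales may lose information, since different scales may be extremal at different places in $\Omega$. We now prove an estimate without this loss.

Let $\mathcal G$ be the class of measurable functions $g:\Omega\to[0,\infty]$ which are finite almost everywhere and satisfy $\mu\{g>0\}<\infty$. We do not identify functions that agree almost everywhere. For $g\in\mathcal G$ put
\begin{equation}\label{eq:W}
Wg(x):=\int_0^\infty\delta_{\{g>\lambda\}}(x)\,d\lambda=\int_0^{g(x)}\delta_{\{g>\lambda\}}(x)\,d\lambda .
\end{equation}
The integrand is nonincreasing in $\lambda$ and continuous in $x$, so $Wg$ is lower semicontinuous. It is finite where $g$ is finite and vanishes where $g$ vanishes. The second expression in \eqref{eq:W} gives
\begin{equation}\label{eq:slope}
Wg(x)\le Wg(y)+g(x)\rho(x,y)\qquad\text{if } g(x)<\infty .
\end{equation}
In particular $g\in D^\phi(Wg)$. The value $g(y)$ does not occur in \eqref{eq:slope}; in the terminology of \cite{AGS}, $g$ bounds the global slope of $Wg$.

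For $G\in\mathcal D$ define
\[
TG(t):=\sup\{(Wg)^*(t):g\in\mathcal G,\ g^*\le G\}.
\]
The operator $T$ is monotone and positively homogeneous. The function $TG$ is nonincreasing and vanishes wherever $G$ does.

\begin{theorem}\label{thm:sym}
The following estimates hold.
\begin{enumerate}
\item[(i)] If $f^*(\infty)=0$, $g\in D^\phi(f)$ and $g^*\in\mathcal D$, then
\[
f^*(t)\le24\,T(E_2g^*)(t),\qquad t>0.
\]
\item[(ii)] Let $G\in\mathcal D$ have bounded support, and assume that $TG$ is finite. Then there are $f$ and $g\in D^\phi(f)$ such that $\mu\{f\ne0\}<\infty$ and, for all $t>0$,
\[
g^*(t)\le G(t/5),\qquad f^*(t)\ge\tfrac1{16}\,TG(4t).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Proof of (i).} Set $g=\infty$ on the exceptional null set. Fix $\varepsilon>0$ and let
\[
u=(|f|-\varepsilon)_+,\qquad S=\{u>0\},\qquad s=\mu(S)<\infty .
\]
It suffices to prove the estimate for $u^*$, and we may assume $s>0$. Put $\eta=g^*(s)$ and $A=S\cup\{g>\eta\}$, so that $\mu(A)\le2s$. Define
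\[
\gamma=2\max\{g,\eta\}\ \text{ on }A,\qquad\gamma=0\ \text{ outside }A.
\]
If $\lambda\ge\eta$, then $\{\gamma>2\lambda\}\subset\{g>\lambda\}$. If $\lambda<\eta$, then $\mu(A)\le2s\le2\mu\{g>\lambda\}$. Thus $\gamma\in\mathcal G$ and $\gamma^*\le2E_2g^*$. Moreover, whenever $\gamma(x)$ and $\gamma(y)$ are finite,
\begin{equation}\label{eq:gamma}
|u(x)-u(y)|\le\rho(x,y)(\gamma(x)+\gamma(y)).
\end{equation}
This is trivial if $x,y\notin S$. If $x\in S$, then either $y\in A$ or $g(y)\le\eta$, and in both cases $g(x)+g(y)\le\gamma(x)+\gamma(y)$.

We claim that $u(x)\le12\,W\gamma(x)$ if $\gamma(x)<\infty$. Fix $z\notin A$, so that $u(z)=\gamma(z)=0$. If $\gamma(x)=0$, then $u(x)=0$ by \eqref{eq:gamma}. Otherwise, put
\[
\lambda_k=2^{-k}\gamma(x),\qquad r_k=\delta_{\{\gamma>\lambda_k\}}(x),\qquad k\ge0 .
\]
The sequence $r_k$ is nondecreasing and bounded by $\rho(x,z)$. Given $\theta>0$, let $x_0=x$ and choose $x_k$ with $\gamma(x_k)\le\lambda_k$ and $\rho(x,x_k)\le r_k+\theta$. By \eqref{eq:gamma},
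\[
u(x_k)\le\lambda_k\rho(x_k,z)\longrightarrow0,\qquad|u(x_{k-1})-u(x_k)|\le6\lambda_k(r_k+\theta).
\]
Since $\lambda_kr_k\le2\int_{\lambda_{k+1}}^{\lambda_k}\delta_{\{\gamma>\lambda\}}(x)\,d\lambda$, summation gives $u(x)\le12\,W\gamma(x)+6\theta\gamma(x)$. This proves the claim. Consequently $u^*\le12\,T(2E_2g^*)=24\,T(E_2g^*)$.

\medskip\noindent\textit{Proof of (ii).} We first select the scales. Let $a_k=TG(2^k)$, $k\in\mathbb Z$. This sequence is nonincreasing and vanishes for large $k$, and we may assume that it is not identically zero. Let $k_0$ be the largest integer with $a_{k_0}>0$. Given $k_i$, let $k_{i+1}<k_i$ be the largest integer with $a_{k_{i+1}}\ge4a_{k_i}$, and stop if there is none. Write
\[
t_i=2^{k_i},\qquad b_i=a_{k_i},\qquad t_{-1}=2t_0 .
\]
Then, for all $i\ge0$,
\begin{equation}\label{eq:scales}
t_i\le t_{i-1}/2,\qquad TG(t_{i-1})\le b_i/4 .
\end{equation}

Next we construct one function for each scale. Choose $\gamma_i^0\in\mathcal G$ with $(\gamma_i^0)^*\le G$ and $\mu\{W\gamma_i^0>b_i/2\}>t_i$, and put
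\[
\gamma_i=\min\{\gamma_i^0,G(t_i/2)\}.
\]
By \eqref{eq:W}, $W\gamma_i=W\gamma_i^0$ outside the set $\{\gamma_i^0>G(t_i/2)\}$, which has measure at most $t_i/2$. Define
\[
f_i=(W\gamma_i-b_i/4)_+,\qquad S_i=\{f_i>0\},\qquad g_i=\gamma_i\chi_{S_i}.
\]
Since $(W\gamma_i)^*(t_{i-1})\le b_i/4$ by \eqref{eq:scales}, we have
\begin{equation}\label{eq:sizes}
\mu\{f_i>b_i/4\}>t_i/2,\qquad\mu(S_i)\le t_{i-1}.
\end{equation}
Furthermore, $f_i(x)\le f_i(y)+g_i(x)\rho(x,y)$ for all $x,y$. For $x\in S_i$ this follows from \eqref{eq:slope}, and otherwise the left side is zero.

Now let $f=\sup_if_i$ and $g=\sup_ig_i$. As $\sum_i\mu(S_i)<\infty$, both functions are finite almost everywhere and vanish outside a set of finite measure. They satisfy $f(x)\le f(y)+g(x)\rho(x,y)$ for $x\neq y$, so $g\in D^\phi(f)$.

To estimate $g$, fix $\lambda\geq0$ and let $m=m_G(\lambda)$. Then $\mu\{g_i>\lambda\}\le\min\{m,t_{i-1}\}$. The set $\{g_i>\lambda\}$ is empty unless $G(t_i/2)>\lambda$, that is, unless $t_i<2m$. If there is no such index, then $\mu\{g>\lambda\}=0$. If $j$ is the first one, then
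\[
\mu\{g>\lambda\}\le m+\sum_{i>j}t_{i-1}\le m+2t_j\le5m .
\]
Hence $g^*\le E_5G$.

To estimate $f$, fix $t>0$ and take $k$ with $2^k\le4t<2^{k+1}$. Then $TG(4t)\le a_k$, and we may assume $a_k>0$. Let $i$ be the last index with $k_i\ge k$. By construction, $a_k<4b_i$. Since $t_i/2\ge2^{k-1}>t$, \eqref{eq:sizes} gives
\[
f^*(t)\ge b_i/4\ge TG(4t)/16 .\qedhere
\]
\end{proof}

\section{Reduction to one-dimensional inequalities}\label{sec:red}

\subsection{Homogeneous embeddings}

For measurable $G\ge0$ on $(0,\infty)$ put
\[
HG(t):=\sup_{x\in\Omega}\int_t^\infty G(s)\,\omega_x(s)\,\frac{ds}{s},\qquad\widetilde G(t):=\int_t^\infty G(s)\,\frac{ds}{s}.
\]

\begin{theorem}\label{thm:main}
Let $\phi$ be a modulus and let $X,Y$ be r.i. spaces.
\begin{enumerate}
\item[(i)] The embedding \eqref{eq:E} holds if and only if $\|TG\|_Y\preceq\|G\|_X$ on $\mathcal D$.
\item[(ii)] If $\overline\alpha_Y<\underline\alpha_X$, it holds if and only if $\|HG\|_Y\preceq\|G\|_X$ on $\mathcal D$.
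\item[(iii)] If $\underline\alpha_Y>0$, it holds if and only if $\|\Lambda G\|_Y\preceq\|G\|_X$ on $\mathcal D$.
\item[(iv)] If $0<\underline\alpha_Y\le\overline\alpha_Y<\underline\alpha_X$, it holds if and only if $\|\omega_\mu G\|_Y\preceq\|G\|_X$ on $\mathcal D$.
\end{enumerate}
In each case the two best constants are comparable, with factors that depend only on $X$ and $Y$.
\end{theorem}

\begin{proof}
We prove (ii) last, because it uses an estimate from the proof of (iv).

\medskip\noindent\textit{Proof of (i).} Sufficiency follows from Theorem~\ref{thm:sym}(i). Conversely, assume \eqref{eq:E}, and let $G\in\mathcal D$ with $\|G\|_X<\infty$. If $g\in\mathcal G$ and $g^*\le G$, then
\[
(Wg)^*(t)\,\|\chi_{(0,t)}\|_Y\le\|Wg\|_Y\le C\|G\|_X .
\]
So $TG$ is finite. Let $f,g$ be given by Theorem~\ref{thm:sym}(ii) for $G_n=G\chi_{(0,n)}$. Then
\[
\|TG_n\|_Y\le16\,h_Y(4)\|f\|_Y\le16\,C\,h_Y(4)\,h_X(5)\,\|G\|_X .
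\]
Each member of $\mathcal G$ vanishes outside a set of finite measure, so $TG_n\uparrow TG$. The Fatou property completes the proof.

\medskip\noindent\textit{Proof of (iii).} If $\mu(U)<5t$, then $g=G(t)\chi_U$ satisfies $g^*\le E_5G$ and $Wg=G(t)\delta_U$. Hence $\Lambda G\le T(E_5G)$. By (i), the embedding \eqref{eq:E} implies
\begin{equation}\label{eq:Lam}
\|\Lambda G\|_Y\preceq\|G\|_X,\qquad G\in\mathcal D,
\end{equation}
without any condition on the indices.

Conversely, let $f^*(\infty)=0$ and $g\in D^\phi(f)$ with $\|g\|_X<\infty$. Summing \eqref{eq:osc} gives
\[
f^*(2t)\le2\sum_{j\ge0}(\Lambda g^*)\big((3/2)^jt\big).
\]
If $\underline\alpha_Y>0$, then $h_Y((2/3)^j)$ decays geometrically. So \eqref{eq:AR} and \eqref{eq:Lam} yield $\|f\|_Y\preceq\|\Lambda g^*\|_Y\preceq\|g\|_X$.

\medskip\noindent\textit{Proof of (iv).} Sufficiency follows from (iii), since $\Lambda G\le E_{1/5}(\omega_\mu E_5G)$ by Theorem~\ref{thm:osc}(iii). For necessity we assume only \eqref{eq:E} and $\overline\alpha_Y<\underline\alpha_X$. By Theorem~\ref{thm:osc}(iii),
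\[
\omega_\mu G\le\sum_{j\ge1}E_{4^j}\big(\Lambda\cdot E_{4^{-j}}G\big).
\]
By \eqref{eq:Lam}, the $Y$-norm of the $j$th term is at most a constant times $h_Y(4^j)\,h_X(4^{-j})\|G\|_X$. These numbers decay geometrically, so \eqref{eq:AR} gives
\begin{equation}\label{eq:om}
\|\omega_\mu G\|_Y\preceq\|G\|_X,\qquad G\in\mathcal D .
\end{equation}

\medskip\noindent\textit{Proof of (ii).} Let $G\in\mathcal D$ and $g\in\mathcal G$ with $g^*\le G$. If $\lambda<G(t)$, then $m_G(\lambda)>t$. By \eqref{eq:depth} and the monotonicity of $\omega_x$,
\[
\log2\cdot\delta_{\{g>\lambda\}}(x)\le\int_t^{2m_G(\lambda)}\omega_x(s)\,\frac{ds}{s}.
\]
Suppose that $g(x)\le G(t)$. Integrating in $\lambda\in(0,G(t))$, we obtain
\[
\log2\cdot Wg(x)\le\int_t^\infty G(s/2)\,\omega_x(s)\,\frac{ds}{s}\le H(E_2G)(t).
\]
Since $\mu\{g>G(t)\}\le t$, it follows that $\log2\cdot TG\le H(E_2G)$. Together with (i), this proves sufficiency.

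For necessity, let $G\ge0$ be measurable and bounded, with bounded support. Fix $x$ and $t$, and define
\[
f(y)=\int_t^\infty\big(\omega_x(s)-\rho(x,y)\big)_+G(s)\,\frac{ds}{s},\qquad
g(y)=\int_{\{s>t:\ \omega_x(s)>\rho(x,y)\}}G(s)\,\frac{ds}{s}.
\]
If $\rho(x,y)\le\rho(x,z)$, then $0\le f(y)-f(z)\le g(y)\rho(y,z)$. Hence $g\in D^\phi(f)$. By \eqref{eq:galois}, $f$ vanishes outside a set of finite measure. If $y\notin B_\rho(x,\omega_x(\tau))$, then only values $s>\tau$ contribute to $g(y)$. This ball has measure at most $\tau$, so $g^*\le\widetilde G$.

For $u>\omega_x(t)$, the ball $B_\rho(x,u)$ has measure greater than $t$, and on it
\[
f\ge\int_t^\infty G(s)\,\omega_x(s)\,\frac{ds}{s}-u\,\widetilde G(t).
\]
Thus $f^*(t)$ has the same lower bound. Apply Theorem~\ref{thm:sym}(i), let $u\downarrow\omega_x(t)$, and take the supremum over $x$. We find
\[
HG\le24\,T(E_2\widetilde G)+\omega_\mu\widetilde G .
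\]
Since $\widetilde G\in\mathcal D$, part (i) and \eqref{eq:om} give
\begin{equation}\label{eq:Hall}
\|HG\|_Y\preceq\|\widetilde G\|_X .
\end{equation}
By monotone convergence, \eqref{eq:Hall} holds for every measurable $G\ge0$. Finally, if $G\in\mathcal D$, then $\widetilde G\le\sum_{j\ge0}E_{2^{-j}}G$. As $\underline\alpha_X>0$, \eqref{eq:AR} gives $\|\widetilde G\|_X\preceq\|G\|_X$.
\end{proof}

For example, let $X=L^p$ and $Y=L^q$ with $0<p<q<\infty$. Since $L^p\subset L^{p,q}$, the condition in (iv) reduces to $\omega_\mu(t)\preceq t^{1/p-1/q}$. For $\phi(r)=r$ this is the lower bound for balls found in \cite{Go,AGH}.

\subsection{Non-homogeneous embeddings}

We write $M^{\phi,X}\hookrightarrow Y$ if
\begin{equation}\label{eq:N}
\|f\|_Y\preceq\|f\|_X+\|g\|_X\qquad\text{whenever } g\in D^\phi(f).
\end{equation}
Theorem~\ref{thm:main} also covers this case, because bounded moduli are allowed.

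\begin{proposition}\label{prop:nonhom}
Inequality \eqref{eq:N} is equivalent to \eqref{eq:E} for the modulus $\phi_1=\min\{\phi,1\}$.
\end{proposition}

\begin{proof}
Assume \eqref{eq:N}, and let $f^*(\infty)=0$ and $g\in D^{\phi_1}(f)\subset D^\phi(f)$. For every $\varepsilon>0$ there is a non-exceptional point $y$ with $|f(y)|\le\varepsilon$ and $g(y)\le g^*(\infty)+\varepsilon$. Hence $|f|\le g+g^*(\infty)$ almost everywhere. Therefore $f^*\le2g^*$, and \eqref{eq:E} follows.

Conversely, if $g\in D^\phi(f)$, then $g+|f|\in D^{\phi_1}(f)$. Fix $x_0$ and put $\eta_n=(1-\dist(\cdot,B(x_0,n)))_+$. Subadditivity gives $\min\{r,1\}\le2\phi_1(r)/\phi_1(1)$. Consequently $C_\phi(g+|f|)\in D^{\phi_1}(f\eta_n)$, with $C_\phi$ independent of $n$. Apply \eqref{eq:E} to $f\eta_n$ and use the Fatou property.
\end{proof}

\section{Endpoint embeddings and lower ball growth}\label{sec:end}

In this section $0<\alpha\le1$, $1<p<\infty$, $p'=p/(p-1)$, $Q=\alpha p$ and $\ell(t)=\log(e/t)$. We write $M^{\alpha,p}$ for the non-homogeneous space with $\phi(r)=r^\alpha$ and $X=L^p$. The Trudinger space and the Hansson--Brezis--Wainger space \cite{Han,BW} are given by
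\[
\|f\|_{Y_1}=\sup_{0<t<1}\frac{f^*(t)}{\ell(t)^{1/p'}},\qquad
\|f\|_{Y_2}=\Big(\int_0^1\Big(\frac{f^*(t)}{\ell(t)}\Big)^p\frac{dt}{t}\Big)^{1/p}.
\]
The first is the Orlicz class $\exp L^{p'}$, taken on the largest values of $f$. Recall the function $K$ from \eqref{eq:K}.

\subsection{Necessary and sufficient conditions}

\begin{theorem}\label{thm:end}
We have $M^{\alpha,p}\hookrightarrow L^\infty$ if and only if $K(0)<\infty$. Moreover, the following assertions are equivalent.
\begin{enumerate}
\item[(i)] $M^{\alpha,p}\hookrightarrow Y_1$.
\item[(ii)] $M^{\alpha,p}\hookrightarrow Y_2$.
\item[(iii)] $K(t)\preceq\ell(t)$ for $0<t<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $s\ge1$ and $st<1$, then $\ell(t)\le(1+\log s)\,\ell(st)$. Hence $Y_1$ and $Y_2$, like $L^\infty$, have upper Boyd index $0$. So Theorem~\ref{thm:main}(ii) applies, with the modulus $\min\{r^\alpha,1\}$ by Proposition~\ref{prop:nonhom}. By \eqref{eq:Hall} and Hardy's inequality $\|\widetilde G\|_p\le p\|G\|_p$, each of the three embeddings is equivalent to $\|HG\|_Y\preceq\|G\|_p$ for \emph{all} $G\ge0$.

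For this modulus,
\[
\omega_x(s)^{p'}=\alpha p'\int_0^1\chi_{\{\mu(B(x,r))\le s\}}\,r^{\alpha p'}\,\frac{dr}{r}.
\]
Tonelli's theorem therefore gives
\begin{equation}\label{eq:dual}
\sup_{x\in\Omega}\int_t^\infty\Big(\frac{\omega_x(s)}{s}\Big)^{p'}ds=Q\,K(t).
\end{equation}
By duality, $\sup\{HG(t):\|G\|_p\le1\}=(QK(t))^{1/p'}$. Since $K(t)\uparrow K(0)$ as $t\downarrow0$, this proves the statement about $L^\infty$. It also proves that (i) and (iii) are equivalent.

Assertion (ii) implies (i), because $\int_0^t\ell(s)^{-p}\,ds/s=\ell(t)^{1-p}/(p-1)$. Finally, assume (iii). Define $t_k$ by $\ell(t_k)=2^k$ for $k\ge0$, let $t_{-1}=\infty$, and put $c_j=\|G\|_{L^p(t_j,t_{j-1})}$. By \eqref{eq:dual} and H\"older's inequality,
\[
HG(t_k)\preceq\sum_{j=0}^k2^{j/p'}c_j .
\]
For $k\ge1$, the integral of $\ell(t)^{-p}/t$ over $(t_k,t_{k-1})$ is comparable to $2^{-kp/p'}$. Young's inequality for sequences then yields
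\[
\|HG\|_{Y_2}^p\preceq\sum_{k\ge1}\Big(\sum_{j=0}^k2^{(j-k)/p'}c_j\Big)^p\preceq\sum_{j\ge0}c_j^p=\|G\|_p^p .\qedhere
\]
\end{proof}

The bound $h_\mu(r)\succeq r^Q$ for $r\le1$ implies (iii) by direct integration, in agreement with \cite{ADH,M2}. The next result determines how much of this bound is necessary.

\begin{corollary}\label{cor:log}
If $M^{\alpha,p}\hookrightarrow Y_1$, then
\begin{equation}\label{eq:logloss}
h_\mu(r)\succeq r^Q\ell(r)^{1-p},\qquad0<r\le1 .
\end{equation}
If $Q>1$, there are closed subsets $\Omega_0,\Omega_1$ of $\mathbb R$, with the usual distance and Lebesgue measure, such that:
\begin{enumerate}
\item[(i)] on $\Omega_0$ we have $M^{\alpha,p}\hookrightarrow L^\infty$ and $h_\mu(r)\simeq r^Q$ for $0<r\le1$;
\item[(ii)] on $\Omega_1$ we have $M^{\alpha,p}\hookrightarrow Y_2$ and $h_\mu(r)\simeq r^Q\ell(r)^{1-p}$ for $0<r\le1$.
\end{enumerate}
\end{corollary}

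\begin{proof}
Let $r\le1$ and $m=\mu(B(x,r))$; we may assume $m<1$. Restricting the integral in \eqref{eq:K} to $(0,r)$ gives
\begin{equation}\label{eq:Klow}
r^Q\preceq m\,K(m)^{p-1}.
\end{equation}
By Theorem~\ref{thm:end}, $r^Q\preceq m\,\ell(m)^{p-1}\preceq m^{1/2}$. Hence $\ell(m)\preceq\ell(r)$, and \eqref{eq:logloss} follows.

For the examples, take $\sigma=0$ in case (i) and $\sigma=p-1$ in case (ii). Put
\[
m_k=2^{-k},\qquad r_k=(k^\sigma m_k)^{1/Q},\qquad I_k=[10k,10k+m_k].
\]
Choose $k_0\geq1$ so that $m_k\le r_k\le1/3$ for $k\ge k_0$, and let
\[
\Omega=\mathbb R\setminus\bigcup_{k\ge k_0}\{y:0<\dist(y,I_k)<r_k\}.
\]
Let $r\le1$. If $x\in\Omega$ lies in none of these intervals $I_k$, then $\mu(B(x,r))\ge r$. If $x\in I_k$, then $\mu(B(x,r))\ge\min\{r,m_k\}$. If in addition $r\ge3r_k$, the ball contains $(x+2r_k,x+r)$, so its measure is at least $r/3$. Since $Q>1$, these bounds give
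\[
K(t)\preceq1+\sup_{k\ge k_0}\Big(\frac{k^\sigma\,2^{-k}}{\max\{t,2^{-k}\}}\Big)^{1/(p-1)}.
\]
For $\sigma=0$ the right side is bounded. For $\sigma=p-1$ and $0<t<1$ it is at most a constant times $\ell(t)$. The embeddings now follow from Theorem~\ref{thm:end}, and the lower bounds for $h_\mu$ follow from \eqref{eq:Klow} and \eqref{eq:logloss}.

Finally, if $x\in I_k$, the ball $B(x,r_k)$ is contained in $I_k$. Thus
\[
h_\mu(r_k)\le m_k\simeq r_k^Q\ell(r_k)^{-\sigma}.
\]
Since $r_k\to0$ and $r_{k+1}\simeq r_k$, the upper bounds hold for all $0<r\le1$.
\end{proof}

\subsection{The role of the index conditions}

We end by showing that the index conditions in Theorem~\ref{thm:main} cannot be omitted.

\begin{example}
Let $\alpha=1$ and $p=n\ge2$. The spaces $\Omega_0$ and $\mathbb R^n$ both satisfy $h_\mu(r)\simeq r^n$ for $r\le1$. For the modulus $\min\{r,1\}$, both have $\omega_\mu(t)\simeq\min\{t^{1/n},1\}$. Yet $M^{1,n}\hookrightarrow L^\infty$ holds on $\Omega_0$ and fails on $\mathbb R^n$, where $K(0)=\infty$. Hence no condition on the order of growth of $\omega_\mu$ characterizes this embedding.

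On $\mathbb R^n$, the multiplier inequalities in Theorem~\ref{thm:main}(iii) and (iv) do hold for $X=L^n$ and $Y=L^\infty$. So the assumption $\underline\alpha_Y>0$ is needed in both statements.
\end{example}

\begin{example}
Let $\Omega=\mathbb R$, $d\mu=e^{|x|}dx$ and $\phi(r)=r$. Suppose that $\mu(U)<5t$, and let $A=\{\delta_U>\log5\}$. Move each point of $A$ away from the origin by $\log5$. The resulting set lies in $U$ and has measure $5\mu(A)$. Therefore $\mu(A)<t$, and $\Lambda\le\log5$. By Theorem~\ref{thm:main}(iii), the embedding \eqref{eq:E} holds with $X=Y=L^q$ for every $0<q<\infty$.

On the other hand, $\omega_\mu(t)\ge\omega_0(t)=\log(1+t/2)$ is unbounded, and $HG(t)\ge\log2\cdot\omega_\mu(t)G(2t)$ for $G\in\mathcal D$. Testing with $G=\chi_{(0,s)}$ for large $s$ shows that the inequalities in Theorem~\ref{thm:main}(ii) and (iv) fail. Thus the condition $\overline\alpha_Y<\underline\alpha_X$ cannot be weakened to $\overline\alpha_Y\le\underline\alpha_X$.
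\end{example}

\end{document}
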